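# Hyperelliptic $d$-osculating covers as graphs of polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $(X,q)$ be an elliptic curve over an algebraically closed field $\mathbb K$ of characteristic $\mathbf p\neq2$. When a hyperelliptic curve $\Gamma$, marked at a Weierstrass point, covers $(X,q)$, both curves map to $\mathrm{Jac}\,\Gamma$. The cover is *$d$-osculating* if the $d$-th osculating space of $\Gamma$ at the origin is the first one to contain the tangent direction of $X$. Over $\mathbb C$, such covers give solutions of the KdV hierarchy which are doubly periodic in the $d$-th time (cf. [TV] for $d=1$ and [FT] for $d=2$).

The main theorem of Treibich's article [T] is its Theorem 5.21, together with Corollary 5.22. For every $d\ge2$ and every *type* $\gamma\in\mathbb N^4$ in an explicit infinite list, it provides a $(d-1)$-dimensional family of smooth minimal covers of type $\gamma$ (cf. also [T1], [T2]). Two constructions are given in [T].

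- The first classifies the negative curves of a rational surface $\widetilde S$, checks that several divisors are nef, and applies Harbourne's theory of anticanonical surfaces [Ha].
- The second assembles $d$ reducible divisors out of exceptional curves and studies their span. It is written out for one family of types.

Both depend on an irreducibility criterion and on the existence theorem for exceptional curves of $\widetilde S$.

The proof below uses none of these results, and treats all the types and all characteristics $\mathbf p\ne2$ together. We show that $\widetilde S$ contains an affine plane, with coordinates $(t,w)$, in which the required curves are exactly the graphs
$$w=P(t),\qquad \deg P=d-2 .$$
The tools are Riemann–Roch, adjunction, the Hodge index theorem, Castelnuovo's contraction criterion and the description of ruled surfaces ([H], Ch. V). The article is organized as follows.

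1. Section **2** recalls the surfaces of [TV] and the way in which covers map to them. This material is due to Treibich and Verdier, and to Treibich for general $d$. We prove the part that we use.

2. Section **3** constructs a ruling of $\widetilde S$ for which the required curves are sections (**3.5**), and contracts it to the Hirzebruch surface $\mathbb F_1$ (**3.7**).

3. Section **4** deduces Treibich's theorem (**4.3**) and parametrizes all the covers in question by $\mathbb K^*\times\mathbb K^{d-2}$ (**4.4**). Covers of degree $1$ must be excluded from Corollary 5.22 of [T], which fails for them (**4.5**).

4. Section **5** is not needed for the above. It proves that the list contains all the *nef* types, as conjectured in [T] before 5.13. Hence the case $d\geq2$ of [T], 5.20, which is stated for any nef type, is also covered.

The class from which we start in **3.5** already occurs in the proof of [T], 5.21, as that of the summands $D_0^\perp\sim D_1^\perp$. What is added here is its use as a ruling, and the contraction. Changing the ruling is a familiar device for Okamoto's Painlevé VI surfaces, whose anticanonical divisor has the same shape as that of $\widetilde S$ (cf. [LSS]). Making a class nef by reflections in $(-2)$-curves is also standard. Other contractions of $\widetilde S$ are applied to the case $d=1$ in [T3].

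## 2. Osculating covers and the surfaces attached to $X$

**2.1.** A *hyperelliptic cover* is a finite separable morphism $\pi:(\Gamma,p)\to(X,q)$, where $\Gamma$ is a complete integral curve having a degree-$2$ map $f:(\Gamma,p)\to(\mathbb P^1,\infty)$ ramified at the smooth point $p$. We write $\tau_\Gamma$ for the involution of $f$ and $g$ for the arithmetic genus. The morphism $\pi+\pi\circ\tau_\Gamma$ factors through $\mathbb P^1$, so it is constant. Hence $\pi\circ\tau_\Gamma=-\pi$.

The osculating spaces of $\Gamma$ at $p$ are $V^0=0$ and
$$V^d=\ker\Big(H^1(\Gamma,O_\Gamma)\to H^1\big(\Gamma,O_\Gamma((2d-1)p)\big)\Big),\qquad d\geq1 .$$
As in [T], 2.6, the tangent direction of $X$ is $\pi^*H^1(X,O_X)$. The cover is *$d$-osculating* if this space lies in $V^d$ but not in $V^{d-1}$. It is then *minimal* if every marked birational morphism over $X$ from it to a $d$-osculating cover is an isomorphism.

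Throughout, $d\geq2$ and $N:=2d-1$. For $x\in\mathbb R^4$ we put $x^{(1)}=\sum x_i$ and $x^{(2)}=\sum x_i^2$.

**Definition 2.2.** (cf. [TV]; [T], 3.2 and 3.4)

(1) Let $\omega_0=q,\omega_1,\omega_2,\omega_3$ be the half-periods of $X$, and $\zeta$ an odd function with divisor $\omega_0+\omega_1-\omega_2-\omega_3$. For $k=0,1$, put $U_k=X\setminus\{\omega_k\}$ and let $T_k$ be the fibre coordinate of $\mathbb P^1\times U_k$. The gluing $T_0=T_1+1/\zeta$ defines a ruled surface $\pi_S:S\to X$. We let $C_0$ be the section $T_k=\infty$, and $S_i$ the fibre over $\omega_i$.

(2) The involution $\tau:(T_k,x)\mapsto(-T_k,-x)$ has two fixed points on each $S_i$, namely $s_i\in C_0$ and another one, $r_i$. Let $e:S^\perp\to S$ be the blow-up of these eight points, with exceptional curves $s_i^\perp,r_i^\perp$. Let $C_0^\perp,S_i^\perp$ be the strict transforms of $C_0,S_i$.

(3) The lift $\tau^\perp$ of $\tau$ fixes exactly the eight exceptional curves. The quotient map $\varphi:S^\perp\to\widetilde S$ is thus a double cover of a smooth surface, ramified along them. Images in $\widetilde S$ are denoted $\widetilde C_0,\widetilde S_i,\widetilde s_i,\widetilde r_i$. We put $p_0^\perp=C_0^\perp\cap s_0^\perp$ and $\widetilde p_0=\varphi(p_0^\perp)$.

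**2.3.** We will use the following elementary facts.

(1) No function on $X$ has a single simple pole. Hence the cocycle $1/\zeta$ on $U_0\cap U_1$ is not a coboundary, and it generates $H^1(X,O_X)$.

(2) The map $(e,\varphi):S^\perp\to S\times\widetilde S$ is a closed immersion. It is clearly injective. Along an exceptional curve, $S^\perp$ has local coordinates $x$ and $y/x$, where $x,y$ are odd coordinates on $S$. The first is a function on $S$ and the second a function on $\widetilde S$.

(3) The function field of $\widetilde S$ is generated by $\zeta T_0$ over that of $X/\pm1\cong\mathbb P^1$. So $\widetilde S$ is rational, and numerical and linear equivalence agree on it.

(4) The map $\varphi^*$ doubles intersection numbers and sends $\widetilde C_0,\widetilde S_i,\widetilde s_i,\widetilde r_i$ to $C_0^\perp,S_i^\perp,2s_i^\perp,2r_i^\perp$. Thus $\widetilde C_0,\widetilde s_i,\widetilde r_i$ have self-intersection $-2$. They are disjoint, except that $\widetilde C_0\cdot\widetilde s_i=1$.

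(5) If $\theta\ne0$ is a regular differential on $X$, the forms $dT_k\wedge\theta$ glue. So $K_S\sim-2C_0$, and $C_0^2=0$ by adjunction. By the ramification formula, the canonical class $K$ of $\widetilde S$ satisfies $\varphi^*K\sim-2e^*C_0$. Therefore
$$-K\sim2\widetilde C_0+\textstyle\sum_i\widetilde s_i\quad\text{is nef, and}\quad K^2=0 .$$
By adjunction, an irreducible curve $B$ with $B^2<0$ is then a $(-1)$-curve or a $(-2)$-curve. A $(-1)$-curve misses $\widetilde C_0$ and meets exactly one $\widetilde s_k$, with multiplicity one. A $(-2)$-curve other than $\widetilde C_0$ and the $\widetilde s_i$ misses all five of them.

(6) If $M\cdot K<0$, then $K-M$ is not effective, and Riemann–Roch gives $h^0(M)\geq1+\frac12M\cdot(M-K)$.

(7) If $M\neq0$ and $M^2=0$, the Hodge index theorem says that the intersection form is negative semi-definite on the classes orthogonal to $M$. Among those classes, only the rational multiples of $M$ have square zero.

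**Lemma 2.4.** (cf. [T], 2.6 and 3.7)
*A hyperelliptic cover $\pi$ is $d$-osculating if and only if $N<2g+1$ and there is a morphism $\iota:\Gamma\to S$ with*
$$\pi_S\circ\iota=\pi,\qquad\iota\circ\tau_\Gamma=\tau\circ\iota,\qquad\iota^*C_0=Np .$$
*This lift $\iota$ is then unique.*

**Proof.** By **2.3**(1), the inclusion $\pi^*H^1(X,O_X)\subset V^d$ means that $\pi^*(1/\zeta)=\kappa_0-\kappa_1$, with $\kappa_k$ a section of $O_\Gamma(Np)$ over $\pi^{-1}(U_k)$. Taking odd parts, we may assume both $\kappa_k$ odd. Through $T_k=\kappa_k$, such pairs correspond to equivariant lifts with $\iota^*C_0\leq Np$. A pole of $\kappa_1$ at $p$ has odd order. So $\pi$ is $d$-osculating exactly when the least possible order of this pole is $N$.

Any two odd pairs differ by an odd function regular outside $p$, and any such function may be added to a pair. Now $\Gamma\setminus\{p\}$ has an equation $y^2=R(f)$ with $\deg R=2g+1$. The non-zero odd functions on it are the $yQ(f)$, and their pole orders are all the odd integers $\geq2g+1$. Hence a pole of order $N$ can be lowered if $N\geq2g+1$. If $N<2g+1$ it cannot be lowered, and the pair is unique. ∎

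**Definition 2.5.** Let $\pi$ be $d$-osculating and unramified at $p$. Then $\iota$ is an immersion at $p$, which is the only preimage of $s_0$. So $\iota$ is birational onto its image, and the image is smooth at $s_0$. Let $\Gamma^\perp\subset S^\perp$ be its strict transform. The *type* of $\pi$ is the vector $\gamma=(\Gamma^\perp\cdot r_i^\perp)\in\mathbb N^4$.

We let $MH_X(n,d,1,\gamma)$ be the set of isomorphism classes of minimal $d$-osculating covers, unramified at $p$, of degree $n$ and type $\gamma$.

## 3. A ruling of $\widetilde S$ adapted to the type

**3.1.** From now on, $n\geq1$ and $\gamma\in\mathbb N^4$ satisfy
$$\gamma_0+1\equiv\gamma_1\equiv\gamma_2\equiv\gamma_3\pmod 2,\qquad\gamma^{(2)}=N(2n-2)+3,\qquad\gamma^{(1)}\leq\mathbf pN\ \text{ if }\mathbf p\geq3 .$$
Reading the middle equality modulo $4$ gives $n\equiv\gamma_1\pmod 2$.

We call $\gamma$ *listed* if $\gamma=N\mu+2\varepsilon$, with $\mu\in\mathbb N^4$ and $\varepsilon\in\mathbb Z^4$, where $(|2\varepsilon_i|)$ is a permutation of one of the following vectors:

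- (a) $(0,\,2d-2,\,2d-2,\,2d-2)$;
- (b) $(d+1,\,d-1,\,d-1,\,d-1)$ if $d$ is odd, or $(d-2,\,d,\,d,\,d)$ if $d$ is even.

These are exactly the types of [T], 5.13 and 5.21.

**3.2.** Consider a divisor $e^*(aC_0+bS_k)-c\,s_k^\perp-\sum\alpha_ir_i^\perp$ such that, modulo $2$,
$$c\equiv b,\qquad\alpha_k\equiv a+b,\qquad\alpha_i\equiv a\quad(i\neq k).$$
Its coefficients along the eight exceptional curves are all congruent to $a$. Adding the divisor of $\zeta^a$ makes them even. By **2.3**(4), its class is therefore the pull-back of a unique class on $\widetilde S$.

In particular, we may define $\Lambda\in\mathrm{Pic}\,\widetilde S$ by
$$\varphi^*\Lambda\sim e^*(nC_0+NS_0)-s_0^\perp-\textstyle\sum\gamma_ir_i^\perp .$$
Its intersection numbers are as follows, for $j=1,2,3$:
$$\Lambda^2=N-2,\quad\Lambda\cdot K=-N,\quad\Lambda\cdot\widetilde C_0=d-1,\quad\Lambda\cdot\widetilde s_0=1,\quad\Lambda\cdot\widetilde s_j=0,\quad\Lambda\cdot\widetilde r_i=\gamma_i.\tag{A}$$

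Call $\delta\in\mathbb Z^4$ *balanced* if all its entries are odd, or if $\delta=2h$ with $h\in\mathbb Z^4$ and $h^{(1)}$ even. Then $a=\delta^{(2)}/4$ is an integer with the same parity as every $\delta_i$. So we may define $D_\delta$ by
$$\varphi^*D_\delta\sim e^*(aC_0+2S_0)-\textstyle\sum\delta_ir_i^\perp .$$
We have $2D_\delta\cdot\Lambda=aN+2n-\sum\gamma_i\delta_i$. Putting $\nu:=2\gamma-N\delta$, we get
$$D_\delta^2=0,\qquad D_\delta\cdot\widetilde C_0=1,\qquad D_\delta\cdot\widetilde s_i=0,\qquad8N(D_\delta\cdot\Lambda-1)=\nu^{(2)}-12.\tag{B}$$

The next lemma is all that we need to know about the list.

**Lemma 3.3.** *If $\gamma$ is listed, there is a balanced $\delta$ with $\nu^{(2)}=12$.*

**Proof.** Choose signs $\eta_i=\pm1$ with $\eta_i\varepsilon_i\geq0$.

In case (a), let $k$ be the index with $\varepsilon_k=0$. Put $\delta_k=2\mu_k$, and $\delta_i=2(\mu_i+\eta_i)$ for $i\neq k$. This vector is balanced because $\mu^{(1)}\equiv\gamma^{(1)}$ is odd, and the $|\nu_i|$ are $0,2,2,2$.

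In case (b), put $\delta=2\mu+\eta$. The $|\nu_i|$ are then $3,1,1,1$. ∎

**Lemma 3.4.** *We have $\Lambda\cdot B\geq0$ for every $(-2)$-curve $B\subset\widetilde S$.*

**Proof.** By (A), we may assume that $B$ is none of $\widetilde C_0,\widetilde s_i,\widetilde r_i$. By **2.3**(5), the divisor $e_*\varphi^*B$ then misses $C_0$. Let $m>0$ be its degree over $X$. Over $U_k$ it has a monic equation $T_k^m+c_kT_k^{m-1}+\cdots=0$ with regular coefficients, and the gluing gives $c_1-c_0=m/\zeta$. By **2.3**(1), this forces $\mathbf p>0$ and $\mathbf p\mid m$.

Numerically, $\varphi^*B$ equals $m\,e^*C_0-\sum\beta_ir_i^\perp$, with $\beta_i\geq0$ and $\beta^{(2)}=4$. Moreover $m-\beta_i=2B\cdot\widetilde S_i$ is even. So $\beta_i\leq2$, and $\beta_i=2$ implies $2\mathbf p\mid m$. In all cases $\beta_i\leq m/\mathbf p$, whence
$$2\Lambda\cdot B=mN-\textstyle\sum\beta_i\gamma_i\ \geq\ \frac m{\mathbf p}\big(\mathbf pN-\gamma^{(1)}\big)\ \geq0 .\qquad∎$$

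In the rest of this section and in the next one, $\gamma$ is listed.

**Proposition 3.5.** *There is a morphism $t:\widetilde S\to\mathbb P^1$, with connected fibres of arithmetic genus $0$, whose fibre class $D$ satisfies*
$$D^2=0,\qquad D\cdot\widetilde C_0=1,\qquad D\cdot\widetilde s_i=0\ \ (i=0,\dots,3),\qquad D\cdot\Lambda=1.\tag{C}$$

**Proof.** Classes satisfying (C) exist, by **3.3** and (B). Each has $D\cdot K=-2$, hence $h^0(D)\geq2$. Choose one of least degree with respect to an ample divisor.

We claim that $D$ is nef. Otherwise $D\cdot B=-c<0$ for some irreducible curve $B$, and $B^2<0$ because $D$ is effective.

If $B$ is a $(-1)$-curve, then $D-2B$ is orthogonal to $K$ and has square $4c-4\geq0$. By **2.3**(7) it is a multiple of $K$, hence orthogonal to $\widetilde C_0$. But $(D-2B)\cdot\widetilde C_0=1$, a contradiction.

If $B$ is a $(-2)$-curve, it differs from $\widetilde C_0$ and the $\widetilde s_i$ by (C), so it misses them. The class $D'=D-cB$ then satisfies the first three conditions of (C), and $D'\cdot\Lambda\leq1$ by **3.4**. Since $2\Lambda-ND'$ is orthogonal to $K$,
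$$0\geq(2\Lambda-ND')^2=4(N-2)-4N\,D'\cdot\Lambda .$$
Hence $D'\cdot\Lambda=1$. So $D'$ satisfies (C) and has smaller degree than $D$, again a contradiction.

Now let $M\neq0$ be the moving part of $|D|$. As $D$ is nef with $D^2=0$, we have $D\cdot M=0$. Since $M^2\geq0$, **2.3**(7) gives $M=\lambda D$, where $\lambda=M\cdot\widetilde C_0$ is a positive integer. But $D-M$ is effective, so $\lambda=1$ and $|D|$ has no fixed part.

Two general members of $|D|$ are therefore disjoint, and their pencil defines $t$. The curve $\widetilde C_0$ is a section, so the Stein factorization of $t$ is trivial and the fibres are connected. Their genus is $0$ by adjunction. ∎

The curves $\widetilde s_i$ lie in four different fibres, since they meet the section $\widetilde C_0$ at different points. We normalize $t$ so that $t(\widetilde s_0)=\infty$.

**Lemma 3.6.** *We have $\Lambda\cdot B\geq0$ for every component $B$ of a fibre of $t$.*

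**Proof.** The components of a reducible fibre have negative square. By (C) and **3.4**, we may thus assume that $B$ is a $(-1)$-curve. Let $\widetilde s_k$ be the curve it meets (**2.3**(5)). The five classes
$$\widetilde s_0,\quad\widetilde s_1,\quad\widetilde s_2,\quad\widetilde s_3,\quad2B+\widetilde s_k$$
have square $-2$, and are orthogonal to each other and to $D$. The class $W=\Lambda-\widetilde C_0$ is also orthogonal to $D$. By (A), we have $W^2=-3$, $W\cdot\widetilde s_0=0$, and $W\cdot\widetilde s_j=-1$ for $j\ne0$.

By **2.3**(7), Bessel's inequality applies to $W$ and these five classes. It reads
$$3+\big(2\Lambda\cdot B+W\cdot\widetilde s_k\big)^2\leq6 .$$
Since $W\cdot\widetilde s_k\leq0$, this excludes $\Lambda\cdot B\leq-1$. ∎

**Proposition 3.7.** *There is a birational morphism $\sigma:\widetilde S\to\mathbb F_1$ over $\mathbb P^1$ with the following properties, where $C=\sigma(\widetilde C_0)$ and $F_\infty$ is the fibre over $\infty$.*

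1. *$C$ is a section with $C^2=1$, and $\Lambda\sim\sigma^*\big(C+(d-2)F_\infty\big)$.*
2. *$\sigma$ is an isomorphism over the complement of $C\cup F_\infty$, and over a neighbourhood of the point $x_0:=C\cap F_\infty=\sigma(\widetilde p_0)$.*
3. *$\sigma^*C=\widetilde C_0+A_1+A_2+A_3$, where the $A_j$ are disjoint effective divisors with $A_j^2=A_j\cdot K=-1$.*

**Proof.** By **3.6** and $\Lambda\cdot D=1$, each fibre has exactly one component not orthogonal to $\Lambda$, and that component has multiplicity one. Call it *principal*.

In a reducible fibre, every component has canonical degree $\geq-1$, with equality only for $(-1)$-curves. The whole fibre has canonical degree $-2$, so some non-principal component is a $(-1)$-curve. Contract it, and repeat the argument on the new surface. We end with a morphism $\sigma$ onto a Hirzebruch surface $\mathbb F_m$, which contracts exactly the non-principal components. By (A), $\sigma(\widetilde s_0)=F_\infty$, while $\widetilde s_1,\widetilde s_2,\widetilde s_3$ go to three distinct points $x_1,x_2,x_3$ of $C$.

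(1) The class $\Lambda$ is orthogonal to all contracted curves and has degree $1$ on the fibres. So $\Lambda\sim\sigma^*(C+lF_\infty)$ for some $l$. By (A),
$$C^2+l=d-1,\qquad C^2+2l=2d-3 .$$
Thus $l=d-2$ and $C^2=1$. A section of $\mathbb F_m$ has square $-m$, or $m+2b$ with $b\geq0$. Hence $m=1$.

(2) If $\sigma$ is not an isomorphism over a point $x$, then $\sigma^{-1}(x)$ is a connected curve containing a $(-1)$-curve. The latter meets some $\widetilde s_k$, so $x\in C\cup F_\infty$. Moreover, since $\widetilde C_0\cdot D=1$, the only fibre component through $\widetilde p_0$ is $\widetilde s_0$, which is not contracted. So $x\neq x_0$.

(3) The curve $C$ is smooth and $C^2-\widetilde C_0^{\,2}=3$. So exactly three of the blow-ups composing $\sigma$ have their centre on $C$ or on one of its strict transforms. They must be the blow-ups of $x_1,x_2,x_3$. Take for $A_j$ the total transform of the exceptional curve of $x_j$. ∎

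## 4. The covers as graphs of polynomials

**4.1.** Let $E$ be the negative section of $\mathbb F_1$. It is disjoint from $C$, and $C\sim E+F_\infty$. Choose a function $w$ with divisor $E+F_\infty-C$. Then $(t,w)$ identifies $\mathbb F_1\setminus(C\cup F_\infty)$ with $\mathbb A^2$. By **3.7**(2), we may regard this plane as an open subset of $\widetilde S$.

Let $\mathcal P\cong\mathbb K^*\times\mathbb K^{d-2}$ be the variety of polynomials of degree exactly $d-2$. For $P\in\mathcal P$, let $\widetilde\Gamma_P\subset\widetilde S$ be the closure of the graph $w=P(t)$, and put $\Gamma_P=\varphi^*\widetilde\Gamma_P$.

**Proposition 4.2.** *The curves $\widetilde\Gamma_P$ are exactly the integral members of $|\Lambda|$ which meet $\widetilde C_0$ only at $\widetilde p_0$. Each is isomorphic to $\mathbb P^1$, and its only point outside $\mathbb A^2$ is $\widetilde p_0$.*

**Proof.** By **3.7**(1), the members of $|\Lambda|$ are the divisors $\sigma^*G$, where $G\in|C+(d-2)F_\infty|$ has an equation
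$$Q(t)\,w=P(t),\qquad\deg Q\leq d-1,\quad\deg P\leq d-2 .$$
Suppose that $\sigma^*G$ is integral and meets $\widetilde C_0$ only at $\widetilde p_0$. Then $G$ avoids the points blown up by $\sigma$, is integral, and meets $C$ only at $x_0$. So $Q$ has no root, and we may take $Q=1$. In the coordinates $u=1/t$, $v=1/(tw)$ centred at $x_0$, the equation of $G$ becomes
$$u^{d-1}=v\cdot u^{d-2}P(1/u).$$
If $\deg P<d-2$, then $G$ contains $F_\infty=\{u=0\}$. Hence $P\in\mathcal P$.

Conversely, if $Q=1$ and $P\in\mathcal P$, then $G$ is a section contained in $\mathbb A^2\cup\{x_0\}$. By **3.7**(2), $\sigma^*G=\widetilde\Gamma_P$ is isomorphic to $G$. ∎

**Theorem 4.3.** ([T], 5.21)
*Let $d\geq2$, and let $(n,\gamma)$ be as in **3.1**, with $\gamma$ listed. The curves $\Gamma_P$ form a dense open subset of a $(d-1)$-dimensional linear subspace of*
$$\big|\,e^*\big(nC_0+(2d-1)S_0\big)-s_0^\perp-\textstyle\sum\gamma_ir_i^\perp\,\big| .$$
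*Moreover:*

1. *$\Gamma_P$ is a $\tau^\perp$-invariant integral curve of arithmetic genus $g=\frac12(\gamma^{(1)}-1)$, and it is smooth for generic $P$;*
2. *$\Gamma_P$ meets $C_0^\perp$ only at $p_0^\perp$;*
3. *$\varphi(\Gamma_P)$ is isomorphic to $\mathbb P^1$.*

**Corollary 4.4.** (cf. [T], 5.22)
*Assume moreover that $n\geq2$. The projections $\pi_P:(\Gamma_P,p_0^\perp)\to(X,q)$ belong to $MH_X(n,d,1,\gamma)$, and each element of this moduli space occurs for exactly one $P\in\mathcal P$. In particular, the space has dimension $d-1$, and its generic element is smooth of genus $\frac12(\gamma^{(1)}-1)$.*

**Proof of Theorem 4.3.** The subspace is the pull-back by $\sigma\circ\varphi$ of the one spanned by $w,1,t,\dots,t^{d-2}$. Assertions (2) and (3) follow from **4.2**.

The double cover $\Gamma_P\to\widetilde\Gamma_P\cong\mathbb P^1$ is branched along the divisor cut out by $\sum(\widetilde s_i+\widetilde r_i)$. By (A), this divisor has degree $1+\gamma^{(1)}$ and contains $\widetilde p_0$ with multiplicity one. Hence $\Gamma_P$ is integral, smooth at $p_0^\perp$, and of arithmetic genus $g$. It is smooth as soon as $\widetilde\Gamma_P$ is transverse to every $\widetilde r_i$.

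Transversality to $\widetilde r_i$ is an open condition on $P$. So it suffices to fix $i$ with $\gamma_i>0$ and to find one $P$ satisfying it. The intersection $\widetilde\Gamma_P\cap\widetilde r_i$ is non-empty and lies in $\mathbb A^2$. If the function $w-P(t)$ has non-zero differential on $\widetilde r_i$, it has finitely many critical values there, and $P+c$ works for a general constant $c$. It remains to find a $P$ for which this differential is non-zero.

Suppose $d\geq3$. Take two elements of $\mathcal P$ differing by a non-zero multiple of $t$. If both failed, $dt$ and $dw$ would both vanish on the smooth curve $\widetilde r_i\cap\mathbb A^2$, which is absurd.

Suppose $d=2$. Then $w$ is non-constant on $\widetilde r_i$, because every level curve $\widetilde\Gamma_P$ meets $\widetilde r_i$ in $\mathbb A^2$. This settles the case $\mathbf p=0$.

Assume finally that $d=2$, $\mathbf p\geq3$ and $dw=0$ on $\widetilde r_i$. All the poles of $w|_{\widetilde r_i}$ then have order divisible by $\mathbf p$. The divisors $\sigma^*(E+F_\infty)$ and $\sigma^*C$ meet only at $\widetilde p_0\notin\widetilde r_i$. So, by **3.7**(3), the polar divisor of $w|_{\widetilde r_i}$ is cut out by the disjoint divisors $A_1,A_2,A_3$. Thus $\mathbf p$ divides each $m_j:=A_j\cdot\widetilde r_i$, and $m_1+m_2+m_3=\gamma_i$.

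For $j\ne l$, the classes $A_j-A_l$ and $\widetilde r_i$ are orthogonal to $K$ and have square $-2$. By **2.3**(7) and the Cauchy–Schwarz inequality, $|m_j-m_l|\leq2<\mathbf p$. So the $m_j$ are equal, and
$$\gamma_i=3m_1\geq3\mathbf p\geq\gamma^{(1)} .$$
The other entries of $\gamma$ therefore vanish. Then $3$ divides the vector $\nu=2\gamma-3\delta$ of **3.3**, contradicting $\nu^{(2)}=12$. ∎

**Proof of Corollary 4.4.** We first check that $N<\gamma^{(1)}=2g+1$. Take $\delta$ and $\nu$ as in **3.3**, so that $\sum|\nu_i|=6$. Since $n\geq2$, we have $\gamma^{(2)}\geq9$, hence $\delta\neq0$. A non-zero balanced vector has $\sum|\delta_i|\geq4$. So $2\gamma^{(1)}\geq4N-6$, which suffices if $N>3$. If $N=3$, the inequalities $\gamma^{(1)}\leq3$ and $\gamma^{(2)}\geq9$ would make $\gamma$, and hence $\nu$, divisible by $3$. This is again impossible.

The map $\pi_P$ has degree $n$. It is unramified at $p_0^\perp$, hence separable, because $s_0^\perp$ is the only component of $e^*S_0$ through that point and $\Gamma_P\cdot s_0^\perp=1$. The morphism $\iota_P=e|_{\Gamma_P}$ is equivariant, and $\iota_P^*C_0=Np_0^\perp$. By **2.4**, $\pi_P$ is $d$-osculating, and its type is $\gamma$. By uniqueness of the lift, distinct polynomials give non-isomorphic covers.

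Now let $\pi:(\Gamma,p)\to(X,q)$ be any $d$-osculating cover of degree $n$ and type $\gamma$, unramified at $p$. By **2.5**, $\Gamma^\perp$ has the same intersection numbers as $\varphi^*\Lambda$ with $e^*C_0$, $e^*S_0$ and the eight exceptional curves. Being $\tau^\perp$-invariant, it is the pull-back of an integral member of $|\Lambda|$. Its only point over $C_0$ lies on $s_0^\perp$, so it can meet $C_0^\perp$ only at $p_0^\perp$. By **4.2**, $\Gamma^\perp=\Gamma_P$ for some $P$.

The resulting birational map $j:\Gamma\dashrightarrow\Gamma_P$ is a morphism, by **2.3**(2). Indeed $e\circ j=\iota$ is a morphism, and so is $\varphi\circ j$, since it factors through the smooth curve $\Gamma/\tau_\Gamma\cong\mathbb P^1$. If $\pi$ is minimal, it is therefore isomorphic to $\pi_P$.

Lastly, each $\pi_P$ is minimal. Let $j':\Gamma_P\to\Gamma$ be a marked birational morphism onto a $d$-osculating cover, with lift $\iota$. It is a local isomorphism at the marked point, so $\iota\circ j'=\iota_P$ by uniqueness. Thus $\Gamma^\perp=\Gamma_P$, and the morphism $j$ just constructed is inverse to $j'$. ∎

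**Remark 4.5.** The value $n=1$ occurs only for $\gamma=(0,1,1,1)$. This type is listed for every $d$, with $\mu=\gamma$ and $\varepsilon=-(d-1)\gamma$, and Theorem **4.3** holds for it. However, a cover of degree $1$ is an isomorphism and has osculating order $1$. So $MH_X(1,d,1,\gamma)$ is empty for $d\geq2$, and the hypothesis $n\geq2$ in **4.4** cannot be dropped.

## 5. The nef types

**5.1.** In [T], 5.20, the moduli space is described whenever $\Lambda$ is nef. We show that this hypothesis gives no further types, so that **4.3** and **4.4** apply under it as well.

**Proposition 5.2.** *Let $d\geq2$, and let $(n,\gamma)$ be as in **3.1**. Then $\Lambda$ is nef if and only if $\gamma$ is listed.*

**Proof.** If $\gamma$ is listed, $\Lambda$ is the class of an irreducible curve of positive square (**4.2**), so it is nef.

Conversely, assume $\Lambda$ nef. Let $\alpha\in\mathbb Z^4$ have odd sum. Write $\alpha^{(2)}=2a+1$, and let $k$ be the index at which the parity of $\alpha$ differs from the other three. By **3.2**, there is a class $Z$ with
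$$\varphi^*Z\sim e^*(aC_0+S_k)-s_k^\perp-\textstyle\sum\alpha_ir_i^\perp .$$
It satisfies $Z^2=Z\cdot K=-1$, so it is effective by **2.3**(6). Hence $0\leq2\Lambda\cdot Z\leq aN+n-\sum\alpha_i\gamma_i$. Multiplying by $2N$, we obtain (cf. [T], 5.8)
$$(\gamma-N\alpha)^{(2)}\geq N^2-2N+3.\tag{D}$$

The squared distances from a real number to $\mathbb Z$ and to $\frac12+\mathbb Z$ add up to at most $\frac14$. So there is $h\in\mathbb Z^4\cup(\frac12+\mathbb Z)^4$ such that $v=\gamma-Nh$ satisfies $v^{(2)}\leq N^2/2$. Since $N^2/2<N^2-2N+3$, inequality (D) shows that $h$ is not an integer vector of odd sum. Thus $\delta=2h$ is balanced, with $\nu=2v$. By (B),
$$v^{(2)}=3+2Nc$$
for some integer $c$, and $c\geq0$ because $2N>3$.

There is an orthonormal basis $(u_k)$ of $\mathbb R^4$ such that all the $h\pm u_k$ are integer vectors of odd sum. If $h\in\mathbb Z^4$, take the standard basis. Otherwise take
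$$\tfrac12(\eta,1,1,1),\quad\tfrac12(\eta,1,-1,-1),\quad\tfrac12(\eta,-1,1,-1),\quad\tfrac12(\eta,-1,-1,1),$$
with $\eta=1$ if $h^{(1)}$ is odd and $\eta=-1$ if it is even. Applying (D) to $h\pm u_k$ gives $|v\cdot u_k|\leq c+1$. Therefore
$$3+2Nc\leq4(c+1)^2 .$$

Suppose $c\geq1$. As $N$ is odd, the last inequality gives $N\leq2c+3$. Then $N^2/2\geq v^{(2)}\geq3+N(N-3)$, which forces $N=3$. But then $9/2\geq3+6c$, which is false. So $c=0$ and $\nu^{(2)}=12$. Up to order, the $|\nu_i|$ are thus $0,2,2,2$ or $3,1,1,1$.

Finally, write $\gamma=N\mu+2\varepsilon$ with integer vectors $\mu,\varepsilon$ and $|\varepsilon_i|\leq d-1$. Then $\mu\in\mathbb N^4$, and $\varepsilon_i$ is determined by the congruence $4\varepsilon_i\equiv\nu_i\pmod N$. The solutions are:

| $\lvert\nu_i\rvert$ | $0$ | $2$ | $1$ | $3$ |
|---|---|---|---|---|
| $\lvert2\varepsilon_i\rvert$, $d$ odd | $0$ | $2d-2$ | $d-1$ | $d+1$ |
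| $\lvert2\varepsilon_i\rvert$, $d$ even | $0$ | $2d-2$ | $d$ | $d-2$ |

Hence $\gamma$ is listed. ∎
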